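\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{main-theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ve}{\varepsilon}

\title[Time-dependent potentials on compact manifolds]{The initial-to-final-state inverse problem with time-dependent potentials on compact manifolds}
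\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether the Schr\"odinger propagator at a single time $T$ determines a time-dependent electric potential on a compact Riemannian manifold. The known uniqueness results are Euclidean, and they use waves that escape to infinity. We prove that on every compact manifold, and for all $T$ outside a countable set that depends only on the manifold, the propagator determines every bounded potential that is analytic in time, up to the natural gauge. There is no assumption on the geodesic flow, on the size of the potential or on its regularity in space. Analyticity can be relaxed to quasi-analyticity, but to no other Denjoy--Carleman class, and the exceptional times cannot be omitted. We also prove that both restrictions disappear for a generic H\"older continuous metric: then the propagator at any time determines every potential in $L^1((0,T);L^\infty)$. Neither proof uses complex geometrical optics.
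\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a compact connected manifold of dimension $n\ge2$, with smooth and possibly empty boundary. Given a Riemannian metric $g$, we write $H=H_g$ for the operator $-\Delta_g$ on $L^2(M)$ with Dirichlet conditions. A quantum particle confined to $M$ and driven by an electric potential $V=V(t,x)$ evolves according to
\begin{equation}\label{pb:IVP}
\left\{\begin{aligned}
&i\partial_t u=Hu+Vu &&\text{in } (0,T)\times M,\\
&u(0,\centerdot)=u_0 &&\text{in } M.
\end{aligned}\right.
\end{equation}
Potentials may be complex-valued. For $V\in L^1((0,T);L^\infty(M))$, the Dyson series gives a unique solution in $C([0,T];L^2(M))$, and hence a bounded \emph{initial-to-final-state map}
\[\cU_T:u_0\in L^2(M)\mapsto u(T,\centerdot)\in L^2(M).\]
The inverse problem is to recover $V$ from $\cU_T$. Adding a function $c(t)$ to $V$ multiplies $\cU_T$ by $\exp(-i\int_0^Tc)$. Accordingly, we write $V_1\sim V_2$ if $V_1-V_2=c(t)$ with $\int_0^Tc\in2\pi\Z$, and uniqueness is understood up to this gauge.

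The problem was introduced by Caro and Ruiz \cite{CR1} in $\R^n$. Using complex geometrical optics (CGO), they proved uniqueness for time-dependent potentials with super-exponential decay, and they later allowed local singularities \cite{CR2}. Ca\~nizares, Caro, Parissis and Zacharopoulos \cite{CCPZ1,CCPZ2} replaced CGO solutions by stationary states, and in this way treated time-independent potentials with much weaker decay. Stability estimates were obtained in \cite{CZ}. A stated reason for avoiding CGO solutions in \cite{CCPZ1} was to reach the torus, the sphere and general compact Riemannian manifolds. To our knowledge that case has remained open.

The difficulty on a compact manifold is that nothing escapes. A wave of frequency $\lambda$ travels a distance $2\lambda T$ inside $M$, far beyond the range where it can be followed along geodesics. The wave may even reassemble, as in the Talbot effect \cite{BK,Ta}. For a time-independent potential one can still use the eigenfunctions of the Hamiltonian, which diagonalize $\cU_T$. For a time-dependent potential this tool is lost as well.

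Our first result holds in every geometry. Throughout, $\cU_T^j$ is the map associated with $V_j$.

\begin{main-theorem}\label{th:analytic}\sl
Let $g$ be any smooth metric on $M$. There is a countable set $\cN\subset(0,\infty)$, depending only on $(M,g)$, with the following property. If $T\notin\cN$ and $V_1,V_2\in C^\infty([0,T];L^\infty(M))$ satisfy $\cU_T^1=\cU_T^2$, then
\[\partial_t^k(V_1-V_2)(0,\centerdot)\quad\text{and}\quad\partial_t^k(V_1-V_2)(T,\centerdot)\]
are constant on $M$ for every $k\ge0$. If moreover $V_1-V_2$ is analytic in $t\in[0,T]$, or belongs to a quasi-analytic Denjoy--Carleman class in $t$, then
\[\cU_T^1=\cU_T^2\ \Rightarrow\ V_1\sim V_2.\]
For the unit sphere $\Sph^n$ one has $\cN\subset\frac\pi2\N$.
\end{main-theorem}

This covers, for instance, all potentials $\sum_{j\le N}a_j(t)F_j(x)$ with $a_j$ analytic and $F_j$ bounded and measurable, and in particular all bounded time-independent potentials. One exceptional set serves for all of them. Neither restriction in the theorem can be removed.

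\begin{main-theorem}\label{th:sharp}\sl
\begin{enumerate}
\item[(i)] Let $M=\R^n/2\pi\Z^n$ and $T>0$, or let $M=\Sph^n$ and $T>\pi$. For every Denjoy--Carleman class in $t$ that is not quasi-analytic, there are real potentials $V_1\not\sim V_2$ in that class, analytic in $x$, with $\cU^1_T=\cU^2_T$.
\item[(ii)] Let $N$ be a closed Riemannian manifold and $T=2\pi$. There is a non-constant smooth time-independent potential with the same map $\cU_T$ as the zero potential on $[0,\pi]\times N$, and another one on $\Sph^1\times N$. The first is real and the second is complex.
\end{enumerate}
\end{main-theorem}

These examples rely on exact arithmetic relations in the spectrum, so one may hope that a typical metric does better. We prove this for H\"older metrics. For $0\le\alpha<1$, let $\cG^\alpha$ be the set of positive definite elements in the $C^\alpha$-closure of the smooth symmetric $2$-tensors on $M$. It is an open subset of a Banach space, hence a Baire space. For $g\in\cG^\alpha$, the operator $H_g$ is defined by the Dirichlet form on $H^1_0(M)$.

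\begin{main-theorem}\label{th:generic}\sl
Let $0\le\alpha<1$. There is a residual set of metrics $g\in\cG^\alpha$ such that, for every $T>0$ and all $V_1,V_2\in L^1((0,T);L^\infty(M))$,
\[\cU_T^1=\cU_T^2\ \Rightarrow\ V_1\sim V_2.\]
\end{main-theorem}

The potentials here form the whole class in which \eqref{pb:IVP} was posed. We leave two questions open. We do not know whether Theorem~\ref{th:generic} holds for generic smooth metrics, since our proof uses roughness in an essential way. Nor do we know whether exceptional times are needed in Theorem~\ref{th:analytic} when $M$ has no boundary and the potentials are real.

The scheme of the proof of Theorem~\ref{th:analytic} is as follows. In place of the orthogonality relation of \cite{CR1,CCPZ1}, we translate the interval $[0,T]$ and derive an intertwining relation. If $f$ and $h$ are the first non-zero Taylor coefficients of $V_1-V_2$ at $T$ and at $0$, then $f\cU_T-\cU_Th$ moves continuously, in operator norm, under the free evolution. This is a weak form of revival at time $T$. We do not try to exclude such a revival at any given time. Instead we show that two similar revivals at nearby times $T$ and $T+\delta$ would force the free evolution during time $\delta$ to nearly commute with $f$. That is false at frequency $1/|\delta|$, where only a bounded distance is travelled. Countability follows, and no information on the long-time dynamics is needed.

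For Theorem~\ref{th:generic} we show that a generic metric hides, at high energy, a two-level system located near any two points of a coordinate ball, with any detuning and coupling. These systems record the Fourier transform in time of the relative phase between the two points.

Several ingredients have a history. Norm-continuous elements and their smoothing by averages are standard in $C^*$-dynamics \cite{BR}. On the sphere we use Weinstein's averaging method \cite{We}. Localization by rapidly oscillating H\"older coefficients goes back to Colombini, De Giorgi and Spagnolo \cite{CDS} and to Castro and Zuazua \cite{CaZu}. The examples in Theorem~\ref{th:sharp} adapt the Talbot effect and classical Darboux transformations. As for related inverse problems, time-independent spin Hamiltonians are identified from one long-time evolution in \cite{CCH}, on average over the Hamiltonian and the time, by means of commutators with the propagator. Jia \cite{Ji} recovers time-dependent potentials from scattering data on non-trapping perturbations of $\R^n$ that admit a convex function. Results based on the dynamical Dirichlet-to-Neumann map, such as \cite{BD,Es,KS}, need measurements at all intermediate times.

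The paper is organized as follows. Section~\ref{sec:tools} collects some facts on the free evolution of operators. The intertwining relation is derived in Section~\ref{sec:relation}, and Theorem~\ref{th:analytic} is proved in Section~\ref{sec:proof1}. The two-level systems are built in Section~\ref{sec:twolevel} and used in Section~\ref{sec:proof3} to prove Theorem~\ref{th:generic}. Section~\ref{sec:examples} contains the counterexamples.

\section{The free evolution of operators}\label{sec:tools}
In this section and the next two, $g$ is smooth. We identify a function with its multiplication operator, and $\|\centerdot\|$ denotes the operator norm on $L^2(M)$. Matrix entries refer to an orthonormal basis of eigenfunctions of $H$, with eigenvalues $\mu_j$.

\subsection{Norm-continuous operators}
For a bounded operator $X$ set
\[\tau_s(X)=e^{isH}Xe^{-isH},\qquad \Lip(X)=\sup_{s\ne0}\frac{\|\tau_s(X)-X\|}{|s|}.\]
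Let $\cC$ be the set of those $X$ for which $\|\tau_s(X)-X\|\to0$ as $s\to0$. It is a norm-closed algebra, and it contains the inverses of its invertible elements.

If $\vartheta\in L^1(\R)$ and $X$ is bounded, the strong integral $\int\vartheta(s)\tau_s(X)\dd s$ belongs to $\cC$, because translations are continuous in $L^1(\R)$. In particular, the averages
\[A_s(X)=\frac1s\int_0^s\tau_r(X)\dd r\quad\text{satisfy}\quad \Lip(A_s(X))\le\frac{2\|X\|}{s},\]
so operators with $\Lip(X)<\infty$ are dense in $\cC$. For such operators, the matrix $((\mu_j-\mu_k)X_{jk})$ defines a bounded operator $[H,X]$ of norm at most $\Lip(X)$.

By Borel's lemma, every potential in $C^\infty([0,T];L^\infty(M))$ extends to an element of $C_c^\infty(\R;L^\infty(M))$. We always use such an extension, and denote by $U_V(t,r)$ its propagator from time $r$ to time $t$. Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
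U_{V_1}(t,r)-U_{V_2}(t,r)=-i\int_r^tU_{V_1}(t,\rho)(V_1-V_2)(\rho)U_{V_2}(\rho,r)\dd\rho.
\end{equation}
In particular, in operator norm and for $|s|\le1$,
\begin{equation}\label{eq:short}
U_V(t+s,t)=e^{-isH}+O(|s|).
\end{equation}

\begin{lemma}\label{lem:prop}\sl
The map $s\mapsto U_V(T+s,s)$ is $C^\infty$ in operator norm. Furthermore, if $0\le t\le m$ and $\|V\|_{C^1(\R;L^\infty)}\le m$, then $\Lip(U_V(t,0)^{\pm1})$ is bounded by a constant depending only on $m$.
\end{lemma}

\begin{proof}
We have $U_V(T+s,s)=U_{V(\centerdot+s)}(T,0)$. The Dyson series shows that $V\mapsto U_V(T,0)$ is an entire function on $C([0,T];L^\infty(M))$, and $s\mapsto V(\centerdot+s)$ is a smooth curve in that space. This proves the first claim.

For the second, write $U_V(t+s,s)=U_V(t+s,t)U_V(t,0)U_V(0,s)$. By \eqref{eq:short} and \eqref{eq:duhamel},
\[\tau_{-s}(U_V(t,0))=U_{V(\centerdot+s)}(t,0)+O(|s|)=U_V(t,0)+O(|s|),\]
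with constants depending only on $m$. Finally, $\Lip(X^{-1})\le\|X^{-1}\|^2\Lip(X)$.
\end{proof}

\subsection{Some useful norms}
For $\lambda\ge1$ let $S_\lambda=e^{-H/\lambda^2}$, and define
\[\|X\|_\lambda=\lambda^{-n/2}\|XS_\lambda\|_{\HS},\qquad \omega_\lambda(X)=\lambda^{-n/2}\|XS_\lambda-S_\lambda X\|_{\HS},\]
where $\HS$ stands for Hilbert--Schmidt. The first quantity is the mean size of $X$ at frequencies of order $\lambda$. It is invariant under $\tau_s$, and therefore $\|A_s(X)\|_\lambda\le\|X\|_\lambda$.

We use two standard facts on the heat kernel $p_t$ of $H$, see \cite[Chapters VI and VII]{Ch}. First, $p_t(x,x)\le Ct^{-n/2}$ for $0<t\le2$. Second, near the diagonal and locally in the interior of $M$, there is an expansion
\[p_t(x,y)\sim(4\pi t)^{-n/2}e^{-d(x,y)^2/4t}\sum_{j\ge0}t^ja_j(x,y),\qquad a_0(x,x)=1,\]
which can be differentiated. The first fact gives
\begin{equation}\label{eq:basic}
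\|X\|_\lambda\le C_0\|X\|,\qquad \|f\|_\lambda+\omega_\lambda(f)\le C\|f\|_{L^2(M)}
\end{equation}
for bounded operators $X$ and functions $f$. Let $P$ be a differential operator of order $m$ whose coefficients are smooth and compactly supported in the interior. Then $P(1+H)^{-m/2}$ is bounded, and so
\begin{equation}\label{eq:diffop}
\|PS_\lambda\|_{\HS}\le C_P\lambda^{m+n/2}.
\end{equation}

\begin{lemma}\label{lem:ideal}\sl
For bounded operators $B,B',X$ we have
\[\|B'XB\|_\lambda\le\|B'\|\big(\|B\|\,\|X\|_\lambda+\|X\|\,\omega_\lambda(B)\big),\qquad \omega_\lambda(B)\le C\lambda^{-2}\Lip(B).\]
Moreover, $\omega_\lambda(B)\to0$ as $\lambda\to\infty$ if $B\in\cC$ or $B\in L^\infty(M)$.
\end{lemma}

\begin{proof}
The first inequality follows by commuting $B$ with $S_\lambda$. Next, with $\ve=\lambda^{-2}$,
\[(e^{-\ve\mu_j}-e^{-\ve\mu_k})^2\le\ve^2(\mu_j-\mu_k)^2(e^{-2\ve\mu_j}+e^{-2\ve\mu_k}).\]
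Multiplying by $|B_{jk}|^2$ and summing, we get
\[\omega_\lambda(B)\le\lambda^{-2}\big(\|[H,B]\|_\lambda+\|[H,B^*]\|_\lambda\big).\]
This gives the second inequality. By \eqref{eq:diffop}, it also gives $\omega_\lambda(B)=O(\lambda^{-1})$ if $B$ is a test function in the interior of $M$. The last claim follows by density, in operator norm for $\cC$ and in $L^2(M)$ for $L^\infty(M)$, thanks to \eqref{eq:basic}.
\end{proof}

\subsection{Non-constant functions move}
The following lemma is the only information on the dynamics that we need for a general manifold.

\begin{lemma}\label{lem:move}\sl
If $f\in L^\infty(M)$ is not constant, there are $\eta(f),\kappa(f)>0$ such that
\[\liminf_{\delta\to0}\|\tau_\delta(f)-f\|_{\eta(f)/|\delta|}\ge\kappa(f).\]
In particular, $f\notin\cC$.
\end{lemma}

\begin{proof}
Since $M$ is connected, there is a smooth real vector field $Z$, compactly supported in the interior, with $\int_M\overline f\dv Z\ne0$. Put $Q=ZS_\lambda$. The maps $\tau_s$ form a unitary group on the Hilbert--Schmidt class. The operators $Z$ and $[H,[H,Z]]$ have orders one and three, so Taylor's formula and \eqref{eq:diffop} give
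\[\|Q\|_{\HS}\le C\lambda^{1+n/2},\qquad\big\|\tau_{-\delta}(Q)-Q+i\delta[H,Z]S_\lambda\big\|_{\HS}\le C\delta^2\lambda^{3+n/2}.\]
Up to first-order terms, $[H,Z]=-2(\nabla^iZ^j)\nabla_i\nabla_j$. The heat expansion then yields
\[\big([H,Z]_x\,p_t\big)(x,x)=(4\pi t)^{-n/2}\big(t^{-1}\dv Z(x)+O(1)\big).\]
Taking $t=2/\lambda^2$, we find, for some $c_n>0$,
\[\langle[H,Z]S_\lambda,fS_\lambda\rangle_{\HS}=c_n\lambda^{n+2}\Big(\int_M\overline f\dv Z+O(\lambda^{-2})\Big).\]
Hence, for $\lambda$ large,
\[|\langle Q,(\tau_\delta(f)-f)S_\lambda\rangle_{\HS}|=|\langle\tau_{-\delta}(Q)-Q,fS_\lambda\rangle_{\HS}|\ge c|\delta|\lambda^{n+2}-C\delta^2\lambda^{n+3}.\]
By the Cauchy--Schwarz inequality, $\|\tau_\delta(f)-f\|_\lambda\ge c'|\delta|\lambda-C'(\delta\lambda)^2$, where $c',C'>0$ depend only on $f$ and $Z$. It suffices to take $\eta(f)=c'/(2C')$.
\end{proof}

\section{An intertwining relation}\label{sec:relation}
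We now extract from the equality of the data a relation between the two ends of the time interval.

\begin{proposition}\label{prop:relation}\sl
Let $V_1,V_2\in C^\infty([0,T];L^\infty(M))$ have the same initial-to-final-state map $\cU$, and write $W=V_1-V_2$. Let $k\ge0$, and assume that $\partial_t^jW(0)=\partial_t^jW(T)=0$ for $0\le j<k$. Then
\[f\,\cU-\cU h\in\cC,\qquad\text{where } f=\partial_t^kW(T),\quad h=\partial_t^kW(0).\]
\end{proposition}

\begin{proof}
Write $U_j=U_{V_j}$ and $X=f\,\cU-\cU h$, and consider
\[D(s)=U_1(T+s,s)-U_2(T+s,s)\]
for small $s>0$. Since $U_j(T+s,s)=U_j(T+s,T)\,\cU\,U_j(0,s)$, we have
\begin{align*}
D(s)={}&[U_1(T+s,T)-U_2(T+s,T)]\,\cU\,U_1(0,s)\\
&+U_2(T+s,T)\,\cU\,[U_1(0,s)-U_2(0,s)].
\end{align*}
We apply \eqref{eq:duhamel} to both brackets, and then use \eqref{eq:short} and the Taylor expansions of $W$ at $T$ and $0$. Up to an error $O(s^{k+2})$ in operator norm, $D(s)$ equals
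\[-i\int_0^s\frac{r^k}{k!}\,e^{-i(s-r)H}\big[f\,\tau_{-r}(\cU)-\tau_{-r}(\cU)\,h\big]e^{i(s-r)H}\dd r.\]
By Lemma~\ref{lem:prop}, $\tau_{-r}(\cU)=\cU+O(r)$. Therefore
\[D(s)=-\frac{i\,s^{k+1}}{(k+1)!}X_s+O(s^{k+2}),\qquad X_s=\frac{k+1}{s^{k+1}}\int_0^sr^k\tau_{r-s}(X)\dd r.\]
In particular $D(s)=O(s^{k+1})$. But $D$ is smooth in operator norm, again by Lemma~\ref{lem:prop}, so $s^{-k-1}D(s)$ converges in norm as $s\to0^+$. Hence $X_s$ converges in norm. Its limit is $X$, because $X_s\to X$ strongly. Every $X_s$ lies in the closed algebra $\cC$, and so does $X$.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{th:analytic}}{Theorem 1}}\label{sec:proof1}
Let $\cN$ be the set of times $T>0$ for which there are $V\in C_c^\infty(\R;L^\infty(M))$ and $f,h\in L^\infty(M)$, with $f$ not constant, such that
\[f\,U_V(T,0)-U_V(T,0)\,h\in\cC.\]
We call these \emph{revival times}. The set $\cN$ depends only on $(M,g)$. The operator $\Omega=e^{iTH}U_V(T,0)$ and its inverse lie in $\cC$, so the condition can be written as
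\begin{equation}\label{eq:revival}
Y\coloneqq\tau_T(f)-\Omega h\Omega^{-1}\in\cC.
\end{equation}

\subsection{There are only countably many revival times}

\begin{proposition}\label{prop:countable}\sl
The set $\cN$ is countable.
\end{proposition}

\begin{proof}
Suppose not, and choose $V,f,h$ as above for each $T\in\cN$. There is an integer $m$ such that uncountably many of these choices satisfy
\[T,\ \|V\|_{C^1(\R;L^\infty)},\ \|f\|_{L^\infty},\ \|h\|_{L^\infty}\le m,\qquad\kappa(f)\ge1/m.\]
Put $\ve=1/(4mC_0)$, with $C_0$ as in \eqref{eq:basic}. Since $Y\in\cC$, there is $s>0$ such that uncountably many of them also satisfy
\begin{equation}\label{eq:modulus}
\|Y-A_s(Y)\|\le\ve.
\end{equation}
We regard the remaining quadruples $(T,V,f,h)$ as points of the separable space
\[\R\times L^1((0,m);L^2(M))\times L^2(M)\times L^2(M).\]
An uncountable subset of a separable metric space has a point that is not isolated. Thus one of the quadruples, $(T,V,f,h)$, is the limit of a sequence of other ones, $(T_j,V_j,f_j,h_j)$. Let $\Omega_j$ and $Y_j$ be the corresponding operators, and set
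\[\delta_j=T_j-T\ne0,\qquad\lambda_j=\eta(f)/|\delta_j|\to\infty.\]

Say that a bounded sequence of operators $X_j$ is \emph{null} if $\|X_j\|_{\lambda_j}\to0$. By Lemmas~\ref{lem:prop} and \ref{lem:ideal}, a null sequence stays null when it is multiplied on the left by a bounded sequence, or on the right by $h$ or by $\Omega_j^{-1}$. The sequences $f_j-f$ and $h_j-h$ are null by \eqref{eq:basic}.

The sequence $\Omega_j-\Omega$ is null as well. Indeed, $\|e^{iT_jH}U_V(T_j,0)-\Omega\|=O(|\delta_j|)$ by \eqref{eq:short}, while \eqref{eq:duhamel} and the same two lemmas give
\[\|U_{V_j}(T_j,0)-U_V(T_j,0)\|_{\lambda_j}\le C\int_0^m\big(\|V_j(t)-V(t)\|_{L^2(M)}+\lambda_j^{-2}\big)\dd t\longrightarrow0.\]
It follows that
\begin{align*}
\Omega_jh_j\Omega_j^{-1}-\Omega h\Omega^{-1}={}&\Omega_j(h_j-h)\Omega_j^{-1}+(\Omega_j-\Omega)h\Omega_j^{-1}\\
&-\Omega h\Omega^{-1}(\Omega_j-\Omega)\Omega_j^{-1}
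\end{align*}
is null. Subtracting the relations \eqref{eq:revival} for $T_j$ and $T$, we obtain
\[E_j\coloneqq\tau_{T_j}(f)-\tau_T(f)=Y_j-Y+N_j\]
with $N_j$ null. Now write
\[E_j=(\Id-A_s)(Y_j-Y)+(\Id-A_s)(N_j)+A_s(E_j).\]
The first term has operator norm at most $2\ve$ by \eqref{eq:modulus}, and the second is null. The third has operator norm at most $|\delta_j|\Lip(A_s(f))$, which tends to zero. Consequently
\[\limsup_{j\to\infty}\|\tau_{\delta_j}(f)-f\|_{\lambda_j}=\limsup_{j\to\infty}\|E_j\|_{\lambda_j}\le2C_0\ve=\frac1{2m}<\kappa(f).\]
This contradicts Lemma~\ref{lem:move}.
\end{proof}

\subsection{The Taylor coefficients of \texorpdfstring{$V_1-V_2$}{V1-V2} are constant}
Let $T\notin\cN$ and $\cU_T^1=\cU_T^2=\cU$, and write $W=V_1-V_2$. We argue by induction on $k\ge0$. Assume that $\partial_t^jW(0)$ and $\partial_t^jW(T)$ are constants for $j<k$. Choose a smooth function $c(t)$ that has these derivatives at $0$ and $T$ and satisfies $\int_0^Tc=0$. The potential $V_2+c$ has the same map as $V_2$, so Proposition~\ref{prop:relation} applies to $V_1$ and $V_2+c$. It gives
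\[f\,\cU-\cU h\in\cC,\qquad f=\partial_t^k(W-c)(T),\quad h=\partial_t^k(W-c)(0).\]
Since $T\notin\cN$, the function $f$ is constant. As $\cU^{\pm1}\in\cC$, we get $h\in\cC$, and $h$ is constant by Lemma~\ref{lem:move}. This closes the induction.

Suppose now that $W$ is analytic or quasi-analytic in $t$, and let $\phi\in L^1(M)$ have integral zero. The function $t\mapsto\int_MW(t)\phi$ belongs to the same class and is flat at $t=0$, so it vanishes. Thus $W$ depends only on $t$. The equality of the two maps then forces $\int_0^TW\in2\pi\Z$, that is, $V_1\sim V_2$.

\subsection{The revival times of the sphere}
It remains to show that $\cN\subset\frac\pi2\N$ when $M=\Sph^n$. Let $\Pi_l$ be the projection onto the spherical harmonics of degree $l$. Its rank is $d_l\simeq(l+1)^{n-1}$, and the corresponding eigenvalue is now denoted by $\mu_l=l(l+n-1)$. Put $X^\natural=\sum_l\Pi_lX\Pi_l$. The map $X\mapsto X^\natural$ is a contraction for $\|\centerdot\|$ and for $\|\centerdot\|_\lambda$.

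Call $X$ \emph{negligible} if $\|X\|_\lambda\to0$ as $\lambda\to\infty$. Compact operators are negligible. By Lemma~\ref{lem:ideal}, negligible operators can be multiplied on either side by elements of $\cC$ or of $L^\infty(\Sph^n)$. We need two further facts.

First, \emph{$X-X^\natural$ is negligible if $X\in\cC$}. By density we may assume that $\Lip(X)<\infty$. Since $|\mu_{l'}-\mu_l|\ge l+1$ for $l'\ne l$, we have
\[\|(X-X^\natural)\Pi_l\|_{\HS}\le\frac{d_l^{1/2}\Lip(X)}{l+1},\]
and the claim follows by summing in $l$.

Second, \emph{$[F^\natural,h]$ is negligible if $F,h\in L^\infty(\Sph^n)$}. If $F$ is smooth, then $F^\natural$ is a pseudodifferential operator of order zero \cite{We}. So the commutator is compact when both functions are smooth. The general case follows by approximating first $F$ and then $h$ in $L^2$, since \eqref{eq:basic} and Lemma~\ref{lem:ideal} give
\[\limsup_{\lambda\to\infty}\|[F^\natural,h]\|_\lambda\le C\min\big(\|F\|_{L^2}\|h\|_{L^\infty},\|F\|_{L^\infty}\|h\|_{L^2}\big).\]

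Now assume \eqref{eq:revival}. The operators $X\in\cC$ for which $[X,h]$ is negligible form a closed algebra. By the two facts, this algebra contains $G=\int_a^b\tau_t(V(t))\dd t$ for all $a<b$, because $G\in\cC$ and $G^\natural=(\int_a^bV)^\natural$. The operator $\Omega$ is the time-ordered exponential of $-i\tau_t(V(t))$, so it is a norm limit of products of factors $\Id-iG$. Hence $\Omega h\Omega^{-1}-h$ is negligible. With \eqref{eq:revival} and the first fact, we conclude that $X-X^\natural$ is negligible for $X=\tau_T(f)-h$. In particular, for each $k\ge1$,
\begin{equation}\label{eq:diag}
\sum_le^{-2\mu_l/\lambda^2}\|\Pi_{l+k}(z_lf-h)\Pi_l\|_{\HS}^2=o(\lambda^n),\qquad z_l=e^{iT(\mu_{l+k}-\mu_l)}.
\end{equation}

Choose $L\ge1$ with $\Pi_Lf\ne0$, and then $k\in\{1,2\}$ with the parity of $L$. Let $q_l$ be the orthonormal Gegenbauer polynomials for the probability measure $w$ proportional to $(1-t^2)^{(n-2)/2}\dd t$ on $(-1,1)$. The kernel of $\Pi_l$ is $|\Sph^n|^{-1}d_l^{1/2}q_l(x\cdot y)$. By the Funk--Hecke formula, the non-negative quadratic form $F\mapsto\|\Pi_{l+k}F\Pi_l\|_{\HS}^2$ is diagonal on spherical harmonics, and its eigenvalue in degree $L$ is
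\[c_l=\frac{(d_ld_{l+k})^{1/2}}{|\Sph^n|\,q_L(1)}\int_{-1}^1q_l\,q_{l+k}\,q_L\dd w.\]
The three-term recurrence is $tq_l=b_{l+1}q_{l+1}+b_lq_{l-1}$ with $b_l\to1/2$. So the last integral tends to the coefficient of $e^{ik\theta}$ in $q_L(\cos\theta)$, which is positive by \cite[(4.9.19)]{Sz}. Thus $c_l\gtrsim l^{n-1}$ for large $l$, and \eqref{eq:diag} implies
\[\sum_ll^{n-1}e^{-2\mu_l/\lambda^2}\|z_l\Pi_Lf-\Pi_Lh\|_{L^2}^2=o(\lambda^n).\]
Since $z_{l+1}=e^{2ikT}z_l$, one of any two consecutive norms in this sum is at least $\frac12|e^{2ikT}-1|\,\|\Pi_Lf\|_{L^2}$. Therefore $e^{2ikT}=1$, and $T\in\frac\pi2\N$. The proof of Theorem~\ref{th:analytic} is complete.

\section{Two-level systems}\label{sec:twolevel}
Fix $0\le\alpha<1$. Let $\cB$ be a coordinate ball whose closure lies in a chart in the interior of $M$. We identify it with the unit ball of $\R^n$, and $B(x,\ell)$ denotes a Euclidean ball. For $\Lambda\in\N$, let $\cG_{\cB,\Lambda}$ be the open set of $g\in\cG^\alpha$ such that $\Lambda^{-1}|\xi|<|\xi|_g<\Lambda|\xi|$ on $\overline\cB$ for all $\xi\ne0$.

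\begin{proposition}\label{prop:twolevel}\sl
Given $a\in\R$ and $b\in\R\setminus\{0\}$, there is a constant $K=K(n,\Lambda,a,b)$ with the following property. Let $0<\ell<1$, and let $B(x_1,2\ell)$ and $B(x_2,2\ell)$ have disjoint closures contained in $\cB$. Then, for all $g$ in an open dense subset of $\cG_{\cB,\Lambda}$, there are $E\in\R$, functions $\phi_1,\phi_2$ in the domain of $H_g$, and functions $\psi_1,\psi_2$ such that
\[|\psi_j|\le K\ell^{-n/2}\mathbf 1_{B(x_j,2\ell)}\]
and the six quantities
\begin{gather*}
\|\phi_j-\psi_j\|_{L^2},\qquad\big|\|\psi_j\|_{L^2}-1\big|\qquad(j=1,2),\\
\|(H_g-E)\phi_1-a\phi_1-b\phi_2\|_{L^2},\qquad\|(H_g-E)\phi_2-b\phi_1\|_{L^2}
\end{gather*}
are smaller than $K\ell^2$.
\end{proposition}

We will build the states in thin tubes joining the two balls, by separation of variables. This needs two one-dimensional lemmas. The first confines a wave across the tube, and the second couples the two ends of the tube.

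\subsection{The transversal profile}
This is a variant of the constructions in \cite{CDS,CaZu}.

\begin{lemma}\label{lem:transversal}\sl
Fix $r>0$. For large $k$ there are smooth positive functions $\rho_k,m_k$ on $[-r,r]$, which tend to $1$ in $C^\alpha$ as $k\to\infty$, and smooth real functions $v_k$ supported in $[-r/2,r/2]$, such that
\[\|v_k\|_{L^2}=1,\qquad\|v_k\|_{L^\infty}\le5r^{-1/2},\qquad\Big\|\frac1{\rho_km_k}\Big(\frac{\rho_k}{m_k}v_k'\Big)'+k^2v_k\Big\|_{L^2}\longrightarrow0.\]
\end{lemma}

\begin{proof}
Fix $0<\gamma<1-\alpha$ and a smooth odd function $\sigma$ that vanishes on $[0,r/4]$ and is positive on $(r/4,r]$. With $\beta(z)=-k^\gamma\sigma(z)\cos(2kz)$, define
\[\rho=\exp\int_0^z\beta,\qquad m=1+\frac\beta k\sin(kz)\cos(kz),\qquad R=\exp\Big(-\int_0^z\beta(y)\sin^2(ky)\dd y\Big).\]
The function $v=R\cos(kz)$ satisfies $v'=-kmR\sin(kz)$, and $(\rho R)'=\rho R\beta\cos^2(kz)$. Hence $(\rho v'/m)'=-k^2\rho mv$ exactly.

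Both $\rho-1$ and $m-1$ are $O(k^{\gamma-1})$, the first by an integration by parts, and their derivatives are $O(k^\gamma)$. So their $C^\alpha$ norms are $O(k^{\gamma-1+\alpha})$. Since
\[\cos(2\theta)\sin^2\theta=-\tfrac14+\tfrac12\cos(2\theta)-\tfrac14\cos(4\theta),\]
we also have
\[\log R=-\frac{k^\gamma}4\int_0^z\sigma+O(k^{\gamma-1}).\]
For large $k$ it follows that $R\le2$, that $R=1$ on $|z|\le r/4$, and that $R\le Ce^{-ck^\gamma}$ on $r/3\le|z|\le r$. To obtain $v_k$, multiply $v$ by a fixed cutoff that equals $1$ on $[-r/3,r/3]$ and is supported in $[-r/2,r/2]$, and normalize.
\end{proof}

\subsection{The longitudinal profile}

\begin{lemma}\label{lem:longitudinal}\sl
Let $I_1<I_2$ be disjoint compact intervals of length $d\le1$ inside an open interval $I$, and put $e_j=d^{-1/2}\mathbf 1_{I_j}$. For $a\in\R$ and $b\ne0$ there are real functions $q,\chi_1,\chi_2\in C_c^\infty(I)$ such that
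\[\chi_j=e_j+O(d^2),\quad-\chi_1''+q\chi_1=ae_1+be_2+O(d^2),\quad-\chi_2''+q\chi_2=be_1+O(d^2)\]
in $L^2(I)$, with constants depending only on $a$ and $b$.
\end{lemma}

\begin{proof}
Let $G$ be the closed interval between $I_1$ and $I_2$. Choose a non-negative $R\in C_c^\infty(I)$ with
\[R=d^{-1/2}\text{ on }I_1\cup I_2,\qquad R>0\text{ on }G,\qquad\|R-e_1-e_2\|_{L^2}<d^2.\]
Choose a smooth real function $J$, supported in the interior of $I_1\cup G\cup I_2$, with
\[J=-b\text{ on }G,\qquad|J|\le|b|,\qquad\|d^{1/2}J'+b(e_1-e_2)\|_{L^2}<d^2.\]
By decreasing $R$ continuously in the interior of $G$, we can make $\int_GR^{-2}$ increase to infinity while keeping the properties above. So we may assume that $\int_GJ/R^2\in\frac\pi2+2\pi\Z$.

Set $\Theta(s)=\int_{-\infty}^sJ/R^2$ and $\chi=\chi_1+i\chi_2=Re^{i\Theta}$. Then $e^{i\Theta}=1+O(d^2)$ on $I_1$ and $e^{i\Theta}=i+O(d^2)$ on $I_2$. Hence $\chi=e_1+ie_2+O(d^2)$ in $L^2$. Moreover,
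\[\chi''=\big(R''-R\Theta'^2+id^{1/2}J'\big)e^{i\Theta},\]
because $J'$ is supported where $R=d^{-1/2}$. Take $\zeta\in C_c^\infty(I)$ with $0\le\zeta\le1$, $\zeta=1$ on $I_1$ and $\zeta=0$ on $I_2$, and define
\[q=\frac{RR''}{R^2+\ve}-\Theta'^2+a\zeta.\]
Then
\[-\chi''+q\chi=-id^{1/2}J'e^{i\Theta}+a\zeta\chi-\frac{\ve R''}{R^2+\ve}e^{i\Theta}.\]
The last term tends to zero in $L^2$ as $\ve\to0$, since $R''=0$ almost everywhere on $\{R=0\}$. For small $\ve$, the right-hand side is therefore $ib(e_1-ie_2)+ae_1+O(d^2)$. Taking real and imaginary parts finishes the proof.
\end{proof}

\subsection{Construction of the metric}

\begin{proof}[Proof of Proposition~\ref{prop:twolevel}]
We first check openness. Let $g'\to g$ uniformly, and put $\phi_j'=(H_{g'}+1)^{-1}(H_g+1)\phi_j$. The Lax--Milgram estimate gives $\phi_j'\to\phi_j$ in $H^1$, and hence $H_{g'}\phi_j'\to H_g\phi_j$ in $L^2$. So the strict inequalities persist, with the same $E$ and $\psi_j$.

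For density, it suffices to approximate a smooth $g\in\cG_{\cB,\Lambda}$. Let $e$ be the Euclidean unit vector pointing from $x_1$ to $x_2$. For $w\perp e$ with $|w|\le\ell/2$, consider the segment
\[\{x_1+w+te:-\ell\le t\le|x_2-x_1|+\ell\}\subset\cB,\]
and parametrize it by $g$-arclength as $\gamma_w(s)$. The Gram--Schmidt process gives smooth vector fields $\nu_1,\dots,\nu_{n-1}$ on $\overline\cB$ that are $g$-orthonormal and $g$-orthogonal to $e$. For $r$ small, uniformly in $w$, the map
\[(s,z)\mapsto\gamma_w(s)+\sum_iz_i\nu_i(\gamma_w(s)),\qquad z\in(-r,r)^{n-1},\]
defines coordinates on a tube that lies within Euclidean distance $n\Lambda r$ of the segment. In these coordinates $g=\mathrm ds^2+|\mathrm dz|^2+O(r)$, and the first derivatives of $g$ are bounded uniformly in $r$ and $w$. Letting $w$ run over a grid of mesh $3n\Lambda r$, we get $N\ge c(n,\Lambda)(\ell/r)^{n-1}$ disjoint tubes.

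In each tube, let $I$ be the interval of values of $s$ that corresponds to $-\ell/2<t<|x_2-x_1|+3\ell/4$. Let $I_j\subset I$ be the interval of length $d=\ell/(2\Lambda)$ that starts at the point $x_j+w$. For small $r$, the part of the tube over $I_j$ lies in $B(x_j,2\ell)$. Let $q,\chi_1,\chi_2$ be given by Lemma~\ref{lem:longitudinal}. With the functions of Lemma~\ref{lem:transversal}, set
\[E=(n-1)k^2,\qquad P(z)=\prod_i\rho_k(z_i),\qquad F(s)=\Big(1+\frac{q(s)}E\Big)^{-1},\qquad\Psi(z)=\prod_iv_k(z_i),\]
and consider the model metric
\[\widehat g_k=P(z)^2\,\mathrm ds^2+F(s)\sum_im_k(z_i)^2\,\mathrm dz_i^2.\]
As $k\to\infty$, it converges in $C^\alpha$ to $\mathrm ds^2+|\mathrm dz|^2$. Its Laplacian is
\[\Delta_{\widehat g_k}=P^{-2}F^{-\frac{n-1}2}\partial_s\big(F^{\frac{n-1}2}\partial_s\big)+\Big(1+\frac qE\Big)\sum_i\frac1{\rho_km_k}\partial_{z_i}\Big(\frac{\rho_k}{m_k}\partial_{z_i}\Big).\]
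Consequently, as $k\to\infty$,
\begin{equation}\label{eq:separate}
(-\Delta_{\widehat g_k}-E)(\chi_j\Psi)=(-\chi_j''+q\chi_j)\Psi+o(1)\qquad\text{in }L^2.
\end{equation}

In each tube take a cutoff $\zeta$ that is compactly supported in the tube, equals $1$ on $I\times[-3r/4,3r/4]^{n-1}$, and has gradient $O(1/r)$. Define the smooth metric
\[g_k=g+\sum_{\text{tubes}}\zeta\,(\widehat g_k-g).\]
The tensor $\sum\zeta\,(\mathrm ds^2+|\mathrm dz|^2-g)$ is $O(r)$ in $C^0$ and $O(1)$ in $C^1$, because the supports are disjoint. Hence
\[\limsup_{k\to\infty}\|g_k-g\|_{C^\alpha}=O(r^{1-\alpha}).\]
Choosing first $r$ small and then $k$ large, we make $g_k$ as close to $g$ as we wish.

Finally, put
\[\phi_j=N^{-1/2}\sum_{\text{tubes}}\chi_j\Psi,\qquad\psi_j=N^{-1/2}\sum_{\text{tubes}}e_j\Psi.\]
The function $\psi_j$ is supported in $B(x_j,2\ell)$, and
\[|\psi_j|\le C(n)\,(Ndr^{n-1})^{-1/2}\le C(n,\Lambda)\,\ell^{-n/2}.\]
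Near the supports of these functions $g_k=\widehat g_k$, and the volume form of $\widehat g_k$ tends uniformly to $\mathrm ds\,\mathrm dz$. By \eqref{eq:separate} and Lemma~\ref{lem:longitudinal}, the six quantities in the statement are at most $C(a,b)d^2+o(1)$ as $k\to\infty$. This proves the proposition.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{th:generic}}{Theorem 3}}\label{sec:proof3}
Cover the interior of $M$ by countably many coordinate balls $\cB$. For each $\cB$, each $\Lambda$, and each admissible rational choice of $a,b,\ell,x_1,x_2$, remove from $\cG^\alpha$ the nowhere dense subset of $\cG_{\cB,\Lambda}$ on which the conclusion of Proposition~\ref{prop:twolevel} fails. What remains is residual. Let $g$ belong to it, let $T>0$, and assume that $\cU_T^1=\cU_T^2$. Fix $\cB$, and choose $\Lambda$ with $g\in\cG_{\cB,\Lambda}$.

\subsection{Reduction to ordinary differential equations}
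By Fubini's theorem, Lebesgue's differentiation theorem and dominated convergence, almost every $x\in\cB$ has the following two properties for $V\in\{V_1,V_2\}$. We have $|V(t,x)|\le\|V(t)\|_{L^\infty}$ for almost every $t$, and
\begin{equation}\label{eq:lebesgue}
\lim_{\ell\to0}\int_0^T\Big(\ell^{-n}\int_{B(x,3\ell)}|V(t,z)-V(t,x)|^2\dd z\Big)^{1/2}\dd t=0.
\end{equation}
Fix two such points $y_1\ne y_2$, and rational numbers $a$ and $b\ne0$. For small rational $\ell$, choose rational points $x_j\in B(y_j,\ell)$, and let $E,\phi_j,\psi_j$ be given by Proposition~\ref{prop:twolevel}. As $\ell\to0$, the pair $\phi_1,\phi_2$ is asymptotically orthonormal. By \eqref{eq:lebesgue} and the bounds on $\psi_j$ and $\phi_j-\psi_j$,
\[\int_0^T\|(V(t)-V(t,y_j))\phi_j\|_{L^2}\dd t\longrightarrow0.\]
Let $c=(c_1,c_2)$ solve
\begin{equation}\label{eq:ode}
ic'=\begin{pmatrix}a+V(t,y_1)&b\\ b&V(t,y_2)\end{pmatrix}c,\qquad c(0)=(1,0).
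\end{equation}
Then $e^{-iEt}(c_1\phi_1+c_2\phi_2)$ solves \eqref{pb:IVP} with initial state $\phi_1$, up to an error that tends to zero in $L^1((0,T);L^2(M))$. By Duhamel's formula,
\[e^{iET}\langle\cU_T\phi_1,\phi_2\rangle\longrightarrow c_2(T).\]
The left-hand side is the same for $V_1$ and $V_2$. So the two potentials give the same value of $c_2(T)$ for all rational $a$ and $b\ne0$, and by continuity for all real $a$ and $b$.

\subsection{The difference \texorpdfstring{$V_1-V_2$}{V1-V2} depends only on time}
From \eqref{eq:ode} we compute
\[\partial_bc_2(T)\big|_{b=0}=-i\int_0^Te^{-iat}\exp\Big(-i\int_0^tV(s,y_1)\dd s-i\int_t^TV(s,y_2)\dd s\Big)\dd t.\]
This is a Fourier transform in $t$, and it is the same for both potentials at every $a\in\R$. With $W=V_1-V_2$, we deduce that
\[\int_0^tW(s,y_1)\dd s+\int_t^TW(s,y_2)\dd s\in2\pi\Z\qquad\forall t\in[0,T].\]
The left-hand side is continuous in $t$, so it is constant. Differentiating, we get $W(t,y_1)=W(t,y_2)$ for almost every $t$. Thus $W$ is independent of $x$ in each coordinate ball, and then on $M$, which is connected. Taking $t=T$ gives $\int_0^TW\in2\pi\Z$. This proves Theorem~\ref{th:generic}.

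\section{Proof of \texorpdfstring{Theorem~\ref{th:sharp}}{Theorem 2}}\label{sec:examples}

\subsection{Potentials that are not quasi-analytic}
In both geometries there are a time $t_0\in(0,T)$ and a non-constant real analytic function $F$ that commutes with $e^{-it_0H}$. On the torus take $F=\cos(Nx_1)$ and $t_0=2\pi/N$, with $N$ a large integer. Multiplication by $e^{\pm iNx_1}$ changes the eigenvalue of each Fourier mode by a multiple of $N$, which gives the commutation. On the sphere take $F=x_1^2$ and $t_0=\pi$. Here $e^{-i\pi H}$ is the identity for even $n$ and the antipodal map for odd $n$.

A class that is not quasi-analytic contains a non-zero real function $a(t)$ supported in $(0,T-t_0)$. Put
\[V_1=a(t)F(x),\qquad V_2=a(t-t_0)F(x),\qquad S=U_{V_1}(T-t_0,0).\]
Then $\cU_T^1=e^{-it_0H}S$ and $\cU_T^2=Se^{-it_0H}$. These are equal, because $e^{-it_0H}$ commutes with each term of the Dyson series for $S$. Clearly $V_1\not\sim V_2$, and (i) follows.

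\subsection{Exceptional times}
We take potentials that depend only on the one-dimensional factor. It is then enough to find a non-constant $V$ for which $e^{-2\pi i(-\partial_x^2+V)}=\Id$.

On $[0,\pi]$ let
\[V=-2\partial_x^2\log\Big(1+\int_0^x\sin^2y\dd y\Big).\]
This smooth real potential has the same Dirichlet eigenvalues $j^2$, $j\ge1$, as the zero potential \cite[Chapter 5]{PT}, so it has the required property.

On $\Sph^1=\R/2\pi\Z$ let $w=\frac12\cot\frac{x+i}2$ and $V=-2w'$. These functions are smooth and periodic, and $w'+w^2=-\frac14$. The operators $D_\pm=\pm\partial_x-w$ satisfy
\[D_-D_+=-\partial_x^2-\tfrac14,\qquad D_+D_-=-\partial_x^2+V-\tfrac14.\]
The first identity shows that $D_+:H^1(\Sph^1)\to L^2(\Sph^1)$ is injective. It has index zero, so it is bijective. Hence the functions $D_+e^{ijx}$, $j\in\Z$, span a dense subspace of $L^2(\Sph^1)$. They are eigenfunctions of $-\partial_x^2+V$ with eigenvalues $j^2$, so again $e^{-2\pi i(-\partial_x^2+V)}=\Id$. This proves (ii).

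\end{document}
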